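# The boundedness problem for Gaussian operators on Fock space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorems of Shale and Shale–Stinespring describe the unitary Gaussian operators on a Fock space with infinitely many degrees of freedom. For non-unitary Gaussian operators, a gap between the necessary and the sufficient conditions for boundedness has remained since the work of Neretin and Olshanski around 1990. We close this gap for bosons and for fermions, and we determine the logarithm of the norm up to dimension-free constants. We show that every bounded Gaussian operator, divided by its norm, is a compression of a unitary Bogoliubov operator. We also characterize the semibounded quadratic Hamiltonians, and the Gauss–Berezin operators that are continuous on smooth vectors of a super Fock space.

## 1. Introduction

### 1.1. The problem

Put $\varepsilon=1$ for bosons and $\varepsilon=-1$ for fermions. Let $F$ be the Fock space over $\ell^2$ or $\mathbb C^n$, with vacuum $\Omega$, creation and annihilation operators $a_i^*,a_i$, and number operator $N$. Let $\mathcal P\subset F$ be the space of polynomials in finitely many $a_i^*$ applied to $\Omega$. We write $\Gamma$ and $d\Gamma$ for second quantization.

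We use the trace class $S_1$, the Hilbert–Schmidt class $S_2$, and $\langle X,Y\rangle=\operatorname{Tr}X^*Y$. A matrix is *$\varepsilon$-symmetric* if $X^\top=\varepsilon X$. For such $X$ put
$$X^+=\tfrac12\sum X_{ij}a_i^*a_j^*,\qquad X^-=\tfrac12\sum \bar X_{ij}a_ja_i .$$
A *Gaussian operator* is
$$G=G[K,L,M]=e^{K^+}\,\Gamma(L)\,e^{M^-},$$
where $K,M$ are $\varepsilon$-symmetric. For arbitrary matrices this is a sesquilinear form on $\mathcal P$, with norm $\|G\|\in[1,\infty]$ and adjoint $G[M,L^*,K]$. Its restriction to the first $n$ variables is given by the $n\times n$ corners of $K,L,M$.

For bosons, $G$ has the integral kernel $\exp(\frac12\zeta^\top S\zeta)$, where
$$S=\begin{pmatrix}K&L\\L^\top&\bar M\end{pmatrix}.$$
For fermions, $G$ is a Berezin operator in the narrow sense of [N07]. General Berezin operators differ from these by scalars and unitary factors $a_i+a_i^*$, which do not affect boundedness.

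Call $G$ *admissible* if $K,M\in S_2$, $L$ is bounded and, for bosons,
$$\|K\|<1,\qquad\|M\|<1,\qquad\|S\|\le1 .$$
Admissibility is necessary for boundedness, as one sees by testing on the vacuum, one-particle vectors and coherent states. The problem is to decide which admissible operators are bounded.

### 1.2. What was known

The unitary case was settled by Shale [Sh], Shale–Stinespring [SS] and Berezin [B]. In finitely many variables every admissible operator is bounded. For bosons this is a theorem of Olshanski; see [N07, §3] and also [H].

In infinitely many variables admissibility is not sufficient. The problem was studied in [NNO, N89, N90, O] and in [N96, Chapters IV, VI], and Olshanski [O] obtained a formula for norms. The standard sufficient conditions for bosons are $\|S\|<1$, or $K,M\in S_1$. For fermions there are conditions of the same two kinds.

Neretin [N07, §10.2] records that gaps remain for both statistics. In Question 10.2 there, he asks for natural topologies and boundedness conditions in the super case. His recent paper [N26] proves continuity for particular operators attached to super-annuli, and names possible unboundedness as a difficulty for the general theory.

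For a bosonic Hamiltonian $H=d\Gamma(h)+k^++k^-$ with nonnegative classical symbol, Bruneau–Dereziński [BD] and Nam–Napiórkowski–Solovej [NNS] proved $H\ge-\frac12\|h^{-1/2}k\|_2^2$. Finiteness of this bound is necessary for semiboundedness in the commutative case [NNS]. See [D] for further results.

### 1.3. Results

For a Hermitian matrix $h$ and an $\varepsilon$-symmetric matrix $Z$, define
$$E(Z,h)=\sup_X\big(2\operatorname{Re}\langle Z,X\rangle-\operatorname{Tr}X^*hX\big),\qquad \tau(h)=\sup_p\,(-\operatorname{Tr}hp),$$
$$\mathcal E(Z,h)=\tau(h)+E(Z,h).$$
Here $X$ runs over $\varepsilon$-symmetric contractions and $p$ over orthogonal projections, both with finitely many nonzero entries. If $h=h_+-h_-$ is bounded, then $\tau(h)=\operatorname{Tr}h_-$.

**Theorem 1 (boundedness).** *Let $G=G[K,L,M]$ be admissible, and put*
$$h=1-L^*L,\qquad Z=M+L^*K\bar L,\qquad m=\|K\|_2^2+\|M\|_2^2 .$$

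*(a) For bosons, $G$ is bounded if and only if*
$$\int_0^\infty\big\|e^{-sh}Ze^{-sh^\top}\big\|_2^2\,ds<\infty .$$
*Equivalently, $Z=h^{1/2}Y+(h^{1/2}Y)^\top$ for some $Y\in S_2$.*

*(b) For fermions, $G$ is bounded if and only if $h_-\in S_1$ and*
$$Z=h_+^{1/2}Y-(h_+^{1/2}Y)^\top+W\qquad\text{for some }Y\in S_2,\ W\in S_1 .$$

*(c) In both cases*
$$C^{-1}\big(\mathcal E(Z,h)+m\big)\le\log\|G\|\le C\big(\mathcal E(Z,h)+m\big).$$
*For bosons, $C$ depends only on a bound $\theta<1$ for $\|K\|,\|M\|$. For fermions, it depends only on a bound for $\|K\|,\|L\|,\|M\|$.*

If $h$ is diagonal, condition (a) reads $\sum_{i,j}|Z_{ij}|^2/(h_i+h_j)<\infty$.

A *Bogoliubov unitary* is a unitary operator that implements a linear canonical transformation of the $a_i,a_i^*$.

**Theorem 2 (dilation).** *If $G$ is a bounded Gaussian operator, there are a separable Hilbert space $\mathfrak k$ and a Bogoliubov unitary $U$ on $F(\ell^2\oplus\mathfrak k)$ such that*
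$$G=\|G\|\cdot PU\big|_{F(\ell^2)},$$
*where $P$ is the orthogonal projection onto $F(\ell^2)$.*

Write $h(w)=w^*hw$, and for symmetric $Z$ write $Z(w)=w^*Z\bar w$. We say that $(Z,h)$ is *positive* if $|Z(w)|\le h(w)$ for every finitely supported $w$.

**Theorem 3 (quadratic Hamiltonians).** *Let $h$ be any Hermitian matrix and $k$ any $\varepsilon$-symmetric matrix, bounded or not. Consider the form $H=d\Gamma(h)+k^++k^-$ on $\mathcal P$, and put*
$$e(H)=-\inf\{\langle f,Hf\rangle: f\in\mathcal P,\ \|f\|=1\}.$$

*(a) For bosons, $e(H)=\infty$ unless $(k,h)$ is positive. If it is positive, then*
$$\tfrac14E(k,h)\le e(H)\le\tfrac12E(k,h).$$

*(b) For fermions with $h\ge0$,*
$$\tfrac15E(k,h)\le e(H)\le\tfrac14E(k,h).$$

*These four constants are optimal. For fermions with arbitrary $h$, one has $\frac17\mathcal E(k,h)\le e(H)\le\mathcal E(k,h)$.*

In (a), with $h$ diagonal, $\frac14E=\frac12\sum|k_{ij}|^2/(h_i+h_j)$ is the value of $e(H)$ predicted by second-order perturbation theory. That prediction is therefore always correct to within a factor of 2. Since $E\le\|h^{-1/2}k\|_2^2$, part (a) contains the bound of [BD, NNS].

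Together, Theorems 1 and 3 say that *an admissible $G$ is bounded exactly when $d\Gamma(h)+Z^++Z^-$ is bounded below.*

Section 7 adds linear terms to the exponent and proves Theorem 4, which answers Question 10.2 of [N07]. The other questions in [N07, §10] are not treated here.

Computing norms through fixed points of linear fractional maps goes back to [N90, O]. Gaussian dilations in finitely many modes are familiar from quantum information [CEGH]. The new points are the dimension-free comparison with $\mathcal E$ and the existence of an implementable dilation in infinite dimensions.

## 2. Standard facts

We use the following; see [B], [N96], [DG] and [N07, §§2–3].

**(F1)** The vector $b[X]=e^{X^+}\Omega$ lies in $F$ if and only if $X\in S_2$ and, for bosons, $\|X\|<1$. One has
$$\langle b[X],b[Y]\rangle=\det(1-\varepsilon X^*Y)^{-\varepsilon/2}.$$
Put $d(X)=\|b[X]\|=\det(1-\varepsilon X^*X)^{-\varepsilon/4}$.

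**(F2)** Suppose $b[K]\in F$. Let $R=(1-\varepsilon KK^*)^{1/2}$ and let $V$ be unitary. Then
$$d(K)^{-1}G[K,\,RV,\,-V^*K\bar V],$$
defined on finite-particle vectors, extends to a Bogoliubov unitary. For $V=1$ we call it $U_K$. Every Bogoliubov unitary with $\langle\Omega,U\Omega\rangle>0$ has this form.

**(F3)** In finitely many variables, admissible operators are bounded, and
$$G\,b[X]=\det(1-\varepsilon M^*X)^{-\varepsilon/2}\,b[\mu_G(X)],\qquad \mu_G(X)=K+LX(1-\varepsilon M^*X)^{-1}L^\top,$$
whenever $b[X]\in F$ and the inverse exists. For bosons, a product of admissible operators is a nonzero multiple of an admissible operator.

**(F4)** In finitely many variables,
$$d\Gamma(h)+k^++k^-=U(d\Gamma(\omega)+c)U^*$$
with $\omega\ge0$, $c\in\mathbb R$ and $U$ a Bogoliubov unitary. For fermions this always holds. For bosons it holds if $|k(w)|<h(w)$ for all $w\ne0$.

**(F5)** A finite symmetric matrix can be written as $X=\sum x_jw_jw_j^\top$, and a finite skew-symmetric one as $X=\sum x_j(w_jw_j'^\top-w_j'w_j^\top)$, where the vectors are orthonormal. For symmetric $Z$ one has $\|Z\|=\sup_{|w|=1}|Z(w)|$.

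We record two consequences in finitely many variables.

*Expectations.* Put $\varphi=b[X]/d(X)$, $\alpha=X(1-\varepsilon X^*X)^{-1}$ and $\gamma=X\alpha^*$. By (F1), the derivative of $\log\langle b[X],b[Y]\rangle$ at $Y=X$ in the direction $\dot Y$ is $\frac12\langle\alpha,\dot Y\rangle$. Taking $\dot Y=hX+Xh^\top$ and $\dot Y=k$ gives
$$\langle\varphi,d\Gamma(h)\varphi\rangle=\operatorname{Tr}h\gamma,\qquad\langle\varphi,(k^++k^-)\varphi\rangle=\operatorname{Re}\langle k,\alpha\rangle.\tag{1}$$

*The spare mode.* Suppose that an even Hermitian fermionic operator attains its maximum or minimum at $U\Omega$, where $U$ is a Bogoliubov unitary. Adjoin a mode $a_0$ on which the operator acts trivially. Then $(a_0+a_0^*)U\Omega$ is also extremal, so we may take $U$ even.

The even Bogoliubov unitaries form a connected Lie group, on which $\langle\Omega,U\Omega\rangle$ is a nonzero real-analytic function. By (F2), $U\Omega$ is therefore a limit of multiples of vectors $b[X]$. So, after adjoining one mode, the extremum can be computed on the vectors $b[X]$.

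## 3. The functional $\mathcal E$

**Lemma 1.**

*(i) $E$ and $\tau$ are the increasing limits of their values on the $n\times n$ corners. If $h\ge0$, adjoining a zero row and column to $Z$ and $h$ does not change $E$.*

*(ii) For bounded $h,h'$,*
$$\mathcal E(Z,h)\le\mathcal E(Z',h')+2\|Z-Z'\|_1+2\|h-h'\|_1,$$
$$\tau(h)+E(Z,h_+)\le\mathcal E(Z,h)\le2\tau(h)+E(Z,h_+).$$

*(iii) For bosons with $(Z,h)$ positive, the constraint $\|X\|\le1$ may be dropped from the definition of $E$. Moreover,*
$$E(Z,h)=\sup\sum_j\frac{|Z(w_j)|^2}{h(w_j)},\tag{2}$$
*where the supremum is over finite orthonormal systems of finitely supported vectors, and $0/0=0$. If $E<\infty$, every finitely supported symmetric $X$ satisfies*
$$|\langle Z,X\rangle|^2\le E(Z,h)\operatorname{Tr}X^*hX.\tag{3}$$

*(iv) Let $h$ be bounded and $Z\in S_2$. For fermions, $\mathcal E(Z,h)<\infty$ is equivalent to the condition in Theorem 1(b). For bosons with $(Z,h)$ positive, it is equivalent to each condition in Theorem 1(a).*

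*Proof.* The first claim of (i) is immediate. For the second, delete the new row and column of $X$. This preserves $\langle Z,X\rangle$ and increases neither $\|X\|$ nor $\operatorname{Tr}X^*hX$.

Part (ii) follows from $|\operatorname{Tr}AB|\le\|A\|_1\|B\|$ and $h\le h_+$.

(iii) With $X$ as in (F5), the expression being maximized is
$$\sum_j\Big(2\operatorname{Re}\,x_j\overline{Z(w_j)}-|x_j|^2h(w_j)\Big).$$
It is largest at $x_j=Z(w_j)/h(w_j)$, and these numbers have modulus at most 1. This proves the first two claims. Replacing $X$ by $cX$ and optimizing over $c\in\mathbb C$ gives (3).

(iv) By (ii) we may assume $h\ge0$. If $Z=h^{1/2}Y+\varepsilon(h^{1/2}Y)^\top+W$, then
$$|\langle Z,X\rangle|\le2\|Y\|_2\|h^{1/2}X\|_2+\|W\|_1\|X\|,$$
so $E\le4\|Y\|_2^2+2\|W\|_1$.

Conversely, suppose $E<\infty$. By scaling,
$$|\langle Z,X\rangle|\le\tfrac12(E+1)\max\big(\|h^{1/2}X\|_2,\|X\|\big).$$
Apply the Hahn–Banach theorem to the pairs $(h^{1/2}X,X)$ inside the direct sum of $S_2$ and the compact operators. We get $Y_0\in S_2$ and $W_0\in S_1$ with $\langle Z,X\rangle=\langle h^{1/2}Y_0+W_0,X\rangle$. Thus $Z$ is the $\varepsilon$-symmetric part of $h^{1/2}Y_0+W_0$. For bosons, (3) lets us take $W_0=0$.

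Finally, on symmetric Hilbert–Schmidt matrices put $\mathbf hX=hX+Xh^\top$. Then $\operatorname{Tr}X^*hX=\frac12\langle X,\mathbf hX\rangle$. By (iii) and the spectral theorem,
$$E=2\langle Z,\mathbf h^{-1}Z\rangle=4\int_0^\infty\|e^{-s\mathbf h}Z\|_2^2\,ds,$$
with the value $\infty$ allowed. ∎

## 4. The dilation theorem

We need a known normal form.

**Lemma 2.** *Let $G$ be a Gaussian operator in $n$ variables. Assume $\|S\|<1$ for bosons, and $L$ invertible for fermions. Then*
$$G=\|G\|\,U_1\Gamma(B)U_2$$
*with Bogoliubov unitaries $U_1,U_2$ and $\|B\|\le1$. In particular, $G$ attains its norm at $U_2^*\Omega$. For bosons this vector is a multiple of some $b[X]$.*

*Proof.* *Bosons.* Choose $r$ with $\|S\|<r<1$, and let $G'$ have matrix $S/r$. Since $G'$ is bounded, (F1) and (F3) show that $\mu_{G'}$ preserves the open unit ball of symmetric matrices. Hence $\mu_G(X)=r\mu_{G'}(rX)$ maps the closed ball continuously into the open ball. The same holds for $G^*$.

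By Brouwer's theorem, $\mu_{G^*}\circ\mu_G$ has a fixed point $X$. Put $Y=\mu_G(X)$. The operator $U_Y^*GU_X$ is a multiple of a Gaussian operator, and both it and its adjoint preserve $\mathbb C\Omega$. So it equals $c\,\Gamma(B)$. Boundedness gives $\|B\|\le1$ and $|c|=\|G\|$.

*Fermions.* The operator $G$ is a product of exponentials of quadratic expressions, hence a multiple of an element of $\mathrm{Spin}(2n,\mathbb C)$. The polar decomposition in this group gives $G=cUe^{-H}$, with $U$ a Bogoliubov unitary and $H$ a Hermitian quadratic Hamiltonian. Apply (F4) and take $B=e^{-\omega}$. ∎

**Proof of Theorem 2.** Choose Gaussian operators $G_n$ in $n$ variables that satisfy the hypothesis of Lemma 2, whose matrices converge entrywise to $K,L,M$, and with $\limsup\|G_n\|\le\|G\|$. For bosons, take the corners of $r_n^NGr_n^N$ with $r_n\uparrow1$. For fermions, take the corners of $G$ and perturb $L$ slightly.

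Write $G_n=\|G_n\|U_1\Gamma(B)U_2$. Let $\tilde B$ be the Halmos dilation of $B$, a unitary matrix of size $2n$ with upper left corner $B$. Let $U_1,U_2$ act on the first $n$ modes of $F(\mathbb C^{2n})$. Then the Bogoliubov unitary $U_1\Gamma(\tilde B)U_2$ compresses to $G_n/\|G_n\|$.

Its vacuum expectation is $1/\|G_n\|$. So it has the form (F2), with data $\tilde K_n,\tilde V_n$ such that
$$d(\tilde K_n)=\|G_n\|.$$
In particular, the norms $\|\tilde K_n\|$ are bounded, and for bosons they stay away from 1.

Take the Hilbert space ultraproduct of the spaces $\mathbb C^{2n}$ along a free ultrafilter. It carries a conjugation and contains $\ell^2$, embedded through the first $n$ coordinates. Let $\hat K,\hat V$ be the ultraproducts of $\tilde K_n,\tilde V_n$. Then $\hat K$ is $\varepsilon$-symmetric and $\hat V$ is unitary.

An ultraproduct of operators of rank less than $j$ has rank less than $j$. Hence the singular values satisfy $s_j(\hat K)\le\lim s_j(\tilde K_n)$. Now $d=\prod_j(1-\varepsilon s_j^2)^{-\varepsilon/4}$, and each factor is at least 1 and increasing in $s_j$. Considering finite partial products, we obtain $\hat K\in S_2$ and $d(\hat K)\le\|G\|$.

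Put
$$\hat L=(1-\varepsilon\hat K\hat K^*)^{1/2}\hat V,\qquad\hat M=-\hat V^*\hat K\bar{\hat V}.\tag{4}$$
Continuous functional calculus commutes with ultraproducts. Therefore the compressions of $\hat K,\hat L,\hat M$ to $\ell^2$ are $K,L,M$.

Restrict to the smallest closed subspace that contains $\ell^2$ and is invariant under the conjugation and under $\hat K,\hat K^*,\hat V,\hat V^*$. It is separable; write it as $\ell^2\oplus\mathfrak k$. By (F2),
$$U=d(\hat K)^{-1}G[\hat K,\hat L,\hat M]$$
is a Bogoliubov unitary, and it compresses to $G/d(\hat K)$. A compression of a unitary is a contraction, so $d(\hat K)\ge\|G\|$. Thus $d(\hat K)=\|G\|$. ∎

## 5. Proof of Theorem 1

For $A\ge0$ define
$$\nu(Z,A)=\|G[Z,A,Z]\|=\sup_{f\in\mathcal P,\ \|f\|=1}\big\langle e^{Z^-}f,\ \Gamma(A)e^{Z^-}f\big\rangle .$$
This is the increasing limit of its values on corners. In Lemmas 3 and 4 we may therefore assume that there are finitely many variables.

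### 5.1. Positive bosonic operators

**Lemma 3.** *For bosons, let $A\ge0$ and $h=1-A$. Suppose that $(Z,h)$ is positive and $\|Z\|<1$. Put $\rho=\|Z\|_2^2/(1-\|Z\|)$. Then*
$$\log\nu(Z,A)\le E(Z,h)+\rho/2 .$$

*Proof.* Positivity of $(Z,h)$ and of $A$ gives
$$\operatorname{Re}\big(z^\top Zz+2z^\top Aw+w^\top\bar Zw\big)\le h(\bar z)+A(\bar z)+A(w)+h(w)=|z|^2+|w|^2 .$$
So the matrix $S$ of $T=G[Z,A,Z]$ has norm at most 1.

Replacing $(Z,A)$ by $(rZ,rA)$ with $r<1$ preserves the hypotheses and increases neither $E$ nor $\rho$. The matrix elements converge as $r\uparrow1$. We may therefore assume $\|S\|<1$.

By Lemma 2, the positive operator $T$ attains its norm $\nu$ at some $b[X]$ with $\|X\|<1$. Hence $Tb[X]=\nu b[X]$, and (F3) gives
$$X=Z+AX(1-Z^*X)^{-1}A^\top,\qquad\nu=|\det(1-Z^*X)|^{-1/2}.\tag{5}$$
Substitute
$$(1-Z^*X)^{-1}=1+Z^*X+(Z^*X)^2(1-Z^*X)^{-1}$$
in the first equation and pair with $X$. This gives
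$$\langle X,X-AXA^\top\rangle\le|\langle Z,X\rangle|+|\langle Z,Y\rangle|+\rho,\qquad Y=XA^\top X^*AX .$$

Put $\Delta=\operatorname{Tr}X^*hX$. The left side equals $\Delta+\operatorname{Tr}(X^*AXh^\top)$, which is at least $\Delta$. The matrix $Y$ is symmetric. It is also $X$ times a contraction, so $\operatorname{Tr}Y^*hY\le\Delta$. Applying (3) to both $X$ and $Y$, we obtain
$$\Delta\le2\sqrt{E\Delta}+\rho .$$
Thus $\sqrt\Delta\le\sqrt E+\sqrt{E+\rho}$, and so
$$|\langle Z,X\rangle|\le\sqrt{E\Delta}\le2E+\rho/2.$$
Expanding the logarithm of the determinant in (5),
$$2\log\nu\le|\langle Z,X\rangle|+\sum_{j\ge2}\frac{\|Z\|_2^2\|Z\|^{j-2}}j\le2E+\rho.\qquad∎$$

### 5.2. Positive fermionic operators

**Lemma 4.** *For fermions, let $0\le A\le1$, $h=1-A$ and $Z\in S_2$. Then*
$$\tfrac18E(Z,h)-\|Z\|_2^2\le2\log\nu(Z,A)\le\tfrac12E(Z,h)+\|Z\|_2^2 .$$

*Proof.* By continuity we may assume that $A$ is invertible. Put $B=A^{1/2}$, so that
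$$\nu=\|e^{Z^+}\Gamma(B)\|^2=\|\Gamma(B)e^{Z^-}\|^2 .$$
Let $\psi(X)=\log\det(1+X^*X)$. For skew-symmetric $X$ this equals $4\log\|b[X]\|$. We use $\varphi,\alpha,\gamma$ from (1). The matrix $\alpha$ is skew-symmetric, $\|\alpha\|\le\frac12$, and $\alpha\alpha^*\le\gamma$. We also use the concavity inequality
$$\log\det Q_1-\log\det Q_0\le\operatorname{Tr}Q_0^{-1}(Q_1-Q_0)\qquad(Q_0,Q_1>0).\tag{6}$$

*Upper bound.* Adjoin a spare mode with $A=1$ and $Z=0$. This changes neither $\nu$ nor $E$. By Lemma 2 and §2, the norm of $e^{Z^+}\Gamma(B)$ can be computed on the vectors $b[X]$. Since $\Gamma(B)$ permutes these vectors,
$$\nu^{1/2}=\sup_X\frac{\|b[X+Z]\|}{\|\Gamma(B^{-1})b[X]\|}.$$
By (6),
$$\psi(X+Z)-\psi(X)\le2\operatorname{Re}\langle Z,\alpha\rangle+\|Z\|_2^2 .$$
By Jensen's inequality, (1) and $-\log A\ge h$,
$$\log\langle\varphi,\Gamma(A^{-1})\varphi\rangle\ge\operatorname{Tr}h\gamma\ge\operatorname{Tr}\alpha^*h\alpha .$$
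Since $2\alpha$ is a skew-symmetric contraction, it follows that
$$2\log\nu\le\sup_X\big(2\operatorname{Re}\langle Z,\alpha\rangle-2\operatorname{Tr}\alpha^*h\alpha\big)+\|Z\|_2^2\le\tfrac12E+\|Z\|_2^2 .$$

*Lower bound.* For every $X$,
$$\nu^{1/2}\ge\frac{\|\Gamma(B)b[X]\|}{\|e^{-Z^-}b[X]\|}.$$
By (F1), (F3) and continuity,
$$\|e^{-Z^-}b[X]\|^4=\det\big((1-Z^*X)^*(1-Z^*X)+X^*X\big).$$
By (6), the logarithm of this determinant is at most $\psi(X)-2\operatorname{Re}\langle Z,\alpha\rangle+\|Z\|_2^2$.

Also by (6), each of $\psi(X)-\psi(BX)$ and $\psi(BX)-\psi(BXB^\top)$ is at most $\operatorname{Tr}X^*hX$. For the second difference we use $\psi(W)=\psi(W^*)$ and $\operatorname{Tr}Xh^\top X^*=\operatorname{Tr}X^*hX$. Since $\Gamma(B)b[X]=b[BXB^\top]$, we get
$$2\log\nu\ge2\operatorname{Re}\langle Z,\alpha\rangle-2\operatorname{Tr}X^*hX-\|Z\|_2^2 .$$

Let $Y$ be a skew-symmetric contraction. By (F5), we can choose $X$ with $\|X\|\le1$ and $\alpha=Y/8$. Then $XX^*\le4\alpha\alpha^*$, so the right side is at least
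$$\tfrac18\big(2\operatorname{Re}\langle Z,Y\rangle-\operatorname{Tr}Y^*hY\big)-\|Z\|_2^2.$$
Take the supremum over $Y$. ∎

### 5.3. General operators

We return to the notation of Theorem 1. Constants $C$ have the dependence stated in (c). Since $G\Omega=b[K]$ and $G^*\Omega=b[M]$, (F1) gives
$$m\le C\log\|G\|,\qquad0\le\log d(K)\le Cm.\tag{7}$$

Let $R=(1-\varepsilon KK^*)^{1/2}$, and note that $RK=K\bar R$. By (F2), $e^{K^+}=d(K)U_Ke^{K^-}\Gamma(R^{-1})$ on finite-particle vectors. Also $e^{K^-}\Gamma(B)=\Gamma(B)e^{(B^*K\bar B)^-}$ for bounded $B$. Therefore
$$G=d(K)\,U_K\,\Gamma(R^{-1}L)\,e^{Z'^-},\qquad Z'=M+L^*R^{-2}K\bar L .$$
With $A=L^*R^{-2}L$ and $h'=1-A$, this gives
$$\|G\|^2=d(K)^2\,\nu(Z',A).\tag{8}$$
We have $\|Z'\|_2^2\le Cm$ and $\|R^{-2}-1\|_1\le Cm$. By Lemma 1(ii),
$$\mathcal E(Z,h)-Cm\le\mathcal E(Z',h')\le\mathcal E(Z,h)+Cm.\tag{9}$$

**Bosons, upper bound.** The condition $\|S\|\le1$ says that
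$$\operatorname{Re}\big(z^\top Kz+2z^\top Lw\big)-|z|^2+\operatorname{Re}M(w)\le|w|^2 .$$
Taking $z=\overline{Lw}$ gives $\operatorname{Re}Z(w)\le h(w)$. Diagonalizing $K$ as in (F5), one finds
$$\max_z\Big(\operatorname{Re}(z^\top Kz+2z^\top v)-|z|^2\Big)=v^*R^{-2}v+\operatorname{Re}\,v^*R^{-2}K\bar v .$$
With $v=Lw$ this gives $\operatorname{Re}Z'(w)\le h'(w)$. Rotating the phase of $w$, we see that both $(Z,h)$ and $(Z',h')$ are positive.

For a unit vector $w$ we now have $|Z'(w)|\le1-A(w)$. On the other hand, $Z'(w)=M(w)+K(R^{-1}Lw)$, so $|Z'(w)|\le\|M\|+A(w)$. Adding the two bounds gives
$$\|Z'\|\le(1+\|M\|)/2<1.$$
Lemma 3 and (7)–(9) now give $\log\|G\|\le\frac12\mathcal E(Z,h)+Cm$.

**Bosons, lower bound.** We may assume that $G$ is bounded. For a finitely supported symmetric contraction $X$, put
$$\begin{aligned}q(X)&=\|K+LXL^\top\|_2^2+2\operatorname{Re}\langle M,X\rangle-\|X\|_2^2\\&=\|K\|_2^2+2\operatorname{Re}\langle Z,X\rangle-\big(\|X\|_2^2-\|LXL^\top\|_2^2\big).\end{aligned}$$
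The last bracket equals $\operatorname{Tr}X^*hX+\operatorname{Tr}LXh^\top X^*L^*$. It lies between $0$ and $2\operatorname{Tr}X^*hX$.

Let $\hat q$ be the same expression for the dilation (4), with $X$ extended by zero. Compression decreases the Hilbert–Schmidt norm, so the first line gives $q(X)\le\hat q(X)$.

For the dilation we have $\|\hat L\|\le1$ and
$$\hat M+\hat L^*\hat K\bar{\hat L}=-\hat V^*\hat K\hat K^*\hat K\bar{\hat V}.$$
This operator has trace norm at most $\|\hat K\|_2^2$. The second line therefore gives
$$2\operatorname{Re}\langle Z,X\rangle-2\operatorname{Tr}X^*hX\le\hat q(X)\le3\|\hat K\|_2^2\le12\log d(\hat K)=12\log\|G\| .$$
Replacing $X$ by $X/2$, we obtain $\mathcal E(Z,h)=E(Z,h)\le24\log\|G\|$. Together with (7), this proves (c) for bosons.

**Fermions.** Put $A_1=\min(A,1)=1-h'_+$ and $\nu=\nu(Z',A)$. Since $A=A_1(1+h'_-)$ with commuting factors,
$$\Gamma(A_1)\le\Gamma(A)\le e^{\tau(h')}\Gamma(A_1)$$
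as forms, the second inequality being used only when $\tau(h')<\infty$. Lemma 4 then gives
$$\tfrac1{16}E(Z',h'_+)-Cm\le\log\nu\le\tau(h')+\tfrac14E(Z',h'_+)+Cm.\tag{10}$$

If $f$ has a fixed particle number, the top component of $e^{Z'^-}f$ is $f$. Hence $\nu\|f\|^2\ge\langle f,\Gamma(A)f\rangle$. Take for $f$ the Slater determinant of a finite-rank projection $p$ whose range lies in the spectral subspace $\{A>1\}$. Using $\log(1+x)\ge x/(1+x)$ and $\|A\|\le\|L\|^2$, we get
$$\log\nu\ge\log\det(1+ph'_-p)\ge\frac{\operatorname{Tr}ph'_-}{1+\|L\|^2}.$$
Thus $\tau(h')\le C\log\nu$. Combining this with (10) and Lemma 1(ii),
$$C^{-1}\mathcal E(Z',h')-Cm\le\log\nu\le\mathcal E(Z',h')+Cm .$$
Now (7)–(9) give (c) for fermions.

Parts (a) and (b) follow from (c) and Lemma 1(iv). ∎

## 6. Proof of Theorem 3

All the quantities involved are increasing limits over corners, so we work in finitely many variables.

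(a) The vectors $b[X]$ lie in the domain of $N$, so they may be used as trial vectors. With $X$ as in (F5), formula (1) gives
$$\langle\varphi,H\varphi\rangle=\sum_j\frac{h(w_j)|x_j|^2+\operatorname{Re}\,x_j\overline{k(w_j)}}{1-|x_j|^2}.$$
If $|k(w)|>h(w)$ for some $w$, this is unbounded below.

Now let $(k,h)$ be positive. By (F4), for every $\delta>0$ the operator $H+\delta N$ has a ground state of the form $b[X]$. So $H+\delta N\ge\inf_X\langle\varphi,H\varphi\rangle$. Letting $\delta\to0$ shows that this infimum is $-e(H)$.

Put $h_j=h(w_j)$ and $\kappa_j=|k(w_j)|$. Minimizing over each $x_j$, we get
$$e(H)=\sup_{(w_j)}\sum_j\tfrac12\Big(h_j-\sqrt{h_j^2-\kappa_j^2}\Big).$$
Each term lies between $\kappa_j^2/(4h_j)$ and $\kappa_j^2/(2h_j)$. Now apply (2). In one mode, the constant $\frac14$ is approached as $\kappa/h\to0$, and $\frac12$ is attained at $\kappa=h$.

(b) Let $h\ge0$ and adjoin a spare mode. By (F4) and §2, the infimum can be computed on the vectors $b[X]$. Write $X$ as in (F5), and put
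$$h_j=\tfrac12\big(h(w_j)+h(w_j')\big),\qquad\kappa_j=|w_j^*k\bar w_j'| .$$
Optimizing over each $x_j$, in (1) and in the definition of $E$, gives
$$e(H)=\sup\sum_j\Big(\sqrt{h_j^2+\kappa_j^2}-h_j\Big),\qquad E=\sup\sum_j\begin{cases}2\kappa_j^2/h_j,&\kappa_j<h_j,\\4\kappa_j-2h_j,&\kappa_j\ge h_j.\end{cases}$$
Both suprema are over the same orthonormal systems, so it suffices to compare corresponding terms.

For $\kappa<h$ their ratio is $1/\big(2+2\sqrt{1+\kappa^2/h^2}\big)$, which lies in $[\frac15,\frac14]$. For $\kappa\ge h$ the same bounds follow from
$$\tfrac15(3h+4\kappa)\le\sqrt{h^2+\kappa^2}\le\kappa+\tfrac h2.$$
In two modes, the ratio is $\frac14$ at $h=0$ and $\frac15$ at $\kappa=4h/3$.

For general $h$, let $H_+$ be the Hamiltonian with $h_+$ in place of $h$. Then $e(H_+)\le e(H)\le e(H_+)+\tau(h)$. Testing on Slater determinants gives $e(H)\ge\tau(h)$. Lemma 1(ii) now gives $e(H)\le\mathcal E\le7e(H)$. ∎

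## 7. Linear terms and Gauss–Berezin operators

### 7.1. Linear terms

For an admissible bosonic $G$ and any sequence $\ell$, let $G^\ell$ have the kernel $\exp(\frac12\zeta^\top S\zeta+\ell^\top\zeta)$. Put
$$\sigma=\sup_\zeta\Big(\operatorname{Re}\big(\tfrac12\zeta^\top S\zeta+\ell^\top\zeta\big)-\tfrac12|\zeta|^2\Big)\in[0,\infty],$$
where $\zeta$ is finitely supported.

**Proposition 5.** $\|G^\ell\|=e^\sigma\|G\|$.

*Proof.* First assume that there are finitely many variables and that $\|S\|<1$. The function being maximized is then strictly concave. It is the logarithm of the modulus of the matrix element of $G^\ell$ between normalized coherent states.

Multiplying $G^\ell$ on both sides by unitary Weyl operators translates this function and does not change $S$. Move its maximum to $0$. The linear term then vanishes, and the operator becomes $cG$ with $|c|=e^\sigma$.

In general, apply this to the $n$-variable corners of $r^NG^\ell r^N$. As $r\uparrow1$ and $n\to\infty$, the three quantities in the identity increase to $\|G^\ell\|$, $e^\sigma$ and $\|G\|$. ∎

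### 7.2. The super case

Let $I=I_+\sqcup I_-$ be a countable set of bosonic and fermionic modes, and let $F=F_+\otimes F_-$. Fix $\Lambda=\operatorname{diag}(\lambda_i)$ with $\lambda_i\ge1$. Put
$$D=d\Gamma(\Lambda),\qquad\mathcal S=\bigcap_k\operatorname{Dom}D^k .$$
This is a Fréchet space in which $\mathcal P$ is dense. For $\Lambda=1$ it is the analogue of the Schwartz–Fock space of [N07]. Conformal weights, suitably rescaled, give the smooth vectors of $L_0$ used in [N26].

Take variables $x_i,y_i$, which are even for $i\in I_+$ and odd for $i\in I_-$. A formal series in these variables is the kernel of a form on $\mathcal P$, by the rule
$$x_{i_1}\cdots x_{i_r}y_{j_1}\cdots y_{j_s}\ \longleftrightarrow\ a^*_{i_1}\cdots a^*_{i_r}|\Omega\rangle\langle\Omega|a_{j_1}\cdots a_{j_s}.$$

Let $\mathcal A$ be a finitely generated Grassmann algebra, with monomial basis $\mathfrak a^J$. A *Gauss–Berezin operator* has kernel $e^Q$, where $Q$ is even and
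$$Q=\sum_J\mathfrak a^JQ_J,\qquad Q_J=\kappa_J(x)+\sum_{i,j}(L_J)_{ij}x_iy_j+\mu_J(y).$$
Here $\kappa_J$ and $\mu_J$ consist of linear and quadratic terms with complex coefficients.

Let $G_J$ be the form whose kernel is the coefficient of $\mathfrak a^J$ in $e^Q$. Continuity on $\mathcal A\otimes\mathcal S$ means that each $G_J$ extends to a continuous operator on $\mathcal S$.

The *body* $G_\varnothing=G_+^\ell\otimes G_-$ is a product of a bosonic and a fermionic factor. So is $G_\varnothing e^{-\delta D}$ for $\delta>0$. Let $\sigma_\delta$ be the quantity $\sigma$ for the bosonic factor of $G_\varnothing e^{-\delta D}$, and put
$$\Phi(\delta)=\sigma_\delta+\sum_\pm\mathcal E\big(e^{-\delta\Lambda}Z_\pm e^{-\delta\Lambda},\ 1-e^{-\delta\Lambda}L_\pm^*L_\pm e^{-\delta\Lambda}\big),$$
where $Z_\pm,L_\pm$ are the matrices of Theorem 1 for $G_\pm$.

**Theorem 4.** *Suppose that $G_+$ and $G_-$ are admissible. The Gauss–Berezin operator is continuous on $\mathcal A\otimes\mathcal S$ if and only if both of the following hold.*

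*(i) For every $J$, the vector $\kappa_J(a^*)\Omega$ lies in $\mathcal S$, the matrix $L_J$ acts continuously on the one-particle part of $\mathcal S$, and the functional $f\mapsto\langle\Omega,\mu_J(a)f\rangle$ is continuous on $\mathcal S$.*

*(ii) $\Phi(\delta)=O(\log(1/\delta))$ as $\delta\to0$.*

For $\Lambda=1$, condition (i) says that $\kappa_J$ and $\mu_J$ have square-summable coefficients and that $L_J$ is bounded.

*Proof.* **Step 1: elementary estimates.** Since $N\le D$, the topology of $\mathcal S$ is given by the Hilbert norms
$$\|g\|_{k,s}=\|(1+D)^k(1+N)^sg\|.$$
On $\ell^2(I)\otimes F$ use the norms defined by $\Lambda^k\otimes(1+D)^k(1+N)^s$. Put $\mathbf af=\sum_ie_i\otimes a_if$, where $(e_i)$ is the standard basis. Then $\mathbf a^*\mathbf a=N$.

A creation or annihilation operator of order at most two acts on the $n$-particle space by tensoring and symmetrizing, or by contracting, with a factor $O(n+1)$. The energy $D$ is additive over tensor factors, and $1+t+t'\le(1+t)(1+t')\le(1+t+t')^2$ for $t,t'\ge0$. Hence, for $\kappa,\mu$ as in (i), the maps $\mathbf a$ and $\mu(a)$ are continuous for these families of norms, and
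$$\|\kappa(a^*)g\|_{k,s}\le C\|g\|_{k,s+1},\qquad\|\mathbf a^*\eta\|_{k,s}\le C\|\eta\|_{k,s+1}.\tag{11}$$

A tensor product of bounded Hilbert space operators is bounded. So, for $L$ as in (i):

($*$) If $T$ is continuous from $\mathcal S$ to the norm $\|\cdot\|_{k,s}$, then so is $(L\otimes T)\mathbf a$.

**Step 2: reduction to the body.** Let $T$ have a kernel of definite parity. Multiplying this kernel by $Q_J$ produces the operator
$$\kappa_J(a^*)T+\mathbf a^*(L'_J\otimes T)\mathbf a\pm T\mu_J(a),$$
where $L_J'$ is $L_J$ times a diagonal matrix of signs. By Step 1, this operation preserves continuity on $\mathcal S$ whenever $Q_J$ satisfies (i).

We have
$$e^Q=e^{Q_\varnothing}\prod_{J\ne\varnothing}(1+\mathfrak a^JQ_J).$$
So (i) and continuity of $G_\varnothing$ imply continuity of every $G_J$.

Conversely, suppose that every $G_J$ is continuous. For any $J$, the terms of degree one and two in $Q_Je^{Q_\varnothing}$ are $Q_J$ plus the product of the linear parts of $Q_J$ and $Q_\varnothing$. Likewise, those of $e^{Q_\varnothing}$ are $Q_\varnothing$ plus half the square of its linear part. These terms are blocks of the corresponding operators between sectors with at most two particles.

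Reading off first the linear and then the quadratic blocks of $G_\varnothing$ gives (i) for $J=\varnothing$. For $J\ne\varnothing$, the kernel of $G_J$ is $Q_Je^{Q_\varnothing}$ plus terms involving only proper subsets of $J$. By induction on $|J|$ those terms are continuous. Hence $Q_Je^{Q_\varnothing}$ is continuous too, and the same reading gives (i) for $J$.

It remains to show, assuming (i), that $G=G_\varnothing$ is continuous on $\mathcal S$ if and only if (ii) holds.

**Step 3: continuity from $\mathcal S$ to $F$.** Apply Theorem 1(c) and Proposition 5 to the two factors of $Ge^{-\delta D}$. The constants are uniform in $\delta$, and $m$ stays bounded. So (ii) is equivalent to
$$\|Ge^{-\delta D}\|\le C\delta^{-p}\qquad(0<\delta\le1)$$
for some $C$ and $p$.

This bound clearly holds if $G:\mathcal S\to F$ is continuous. Conversely, assume the bound, and split $f\in\mathcal P$ into components $f_j$ with $j\le D<j+1$. Taking $\delta=1/(j+1)$ gives $\|Gf_j\|\le C(j+1)^p\|f_j\|$. Summing over $j$, we get $\|Gf\|\le C\|(1+D)^{p+1}f\|$.

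**Step 4: continuity from $\mathcal S$ to $F$ implies continuity on $\mathcal S$.** Put $K=K_+\oplus K_-$ and $L=L_+\oplus L_-$. Let $u$ be the coefficient vector of the linear part of $\kappa_\varnothing$. For $f\in\mathcal P$ and $g=Gf$, the commutation relations give
$$\mathbf ag=\sum_{i,j}e_i\otimes K_{ij}a_j^*g+\eta,\qquad\eta=(L\otimes G)\mathbf af+u\otimes g.\tag{12}$$
Let $g_n$ denote the $n$-particle component of $g$. The commutation relations also give
$$\sum_i\Big\|\sum_jK_{ij}a_j^*g_n\Big\|^2\le\big(\|K\|_2^2+n\|K_+\|^2\big)\|g_n\|^2 .$$
Therefore
$$\sqrt{n+2}\,\|g_{n+2}\|\le\big(\|K\|_2^2+n\|K_+\|^2\big)^{1/2}\|g_n\|+\|\eta_{n+1}\| .$$

Put $t_n=(n+1)^{s+1/2}\|g_n\|$. Since $\|K_+\|<1$, there is $\theta<1$ such that, for all large $n$,
$$t_{n+2}\le\theta t_n+C(n+2)^s\|\eta_{n+1}\| .$$
Taking $\ell^2$ norms over finite ranges of $n$ and passing to the limit, we obtain
$$\|g\|_{0,s+1/2}\le C\big(\|g\|+\|\eta\|_{0,s}\big).$$
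By ($*$) and induction on $s$, the map $G$ is continuous into every norm $\|\cdot\|_{0,s}$.

Finally, (12) gives the coefficientwise identity
$$Dg=(\Lambda K+K\Lambda)^+g+\mathbf a^*(\Lambda\otimes1)\eta .$$
The data $\Lambda K+K\Lambda$, $\Lambda L$ and $\Lambda u$ again satisfy (i). By (11) and ($*$), continuity into $\|\cdot\|_{k,s}$ for all $s$ implies continuity into $\|\cdot\|_{k+1,s}$ for all $s$. Induction on $k$ completes the proof. ∎

## 8. Two bosonic examples

**1.** Let $K=M=\operatorname{diag}(\kappa_j)$ and $L=\operatorname{diag}(1-\kappa_j)$, where $\kappa_j=(j+1)^{-\beta}$ for $j\ge1$ and $\beta>\frac12$. This operator is admissible. By Theorem 1 it is bounded exactly when $\beta>1$.

For $\Lambda=1$ we have $\Phi(\delta)\asymp\sum_j\kappa_j^2/(\kappa_j+\delta)$. So the operator is continuous on $\mathcal S$ exactly when $\beta\ge1$. Thus admissibility, continuity on $\mathcal S$ and boundedness are three different conditions in infinite dimensions.

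**2.** Let $K=0$, $\delta_j=1/j$, and
$$L=\bigoplus_j\begin{pmatrix}\sqrt{1-\delta_j^2}&0\\0&0\end{pmatrix},\qquad M=\bigoplus_j\frac{\delta_j}2\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Then $h=\bigoplus_j\operatorname{diag}(\delta_j^2,1)$ and $Z=M$. The pair $(Z,h)$ is positive, which for $K=0$ means $\|S\|\le1$. Moreover,
$$E(Z,h)=\sum_j\frac{\delta_j^2}{1+\delta_j^2}<\infty.$$
So $G$ is bounded, although $\|S\|=1$ and $M\notin S_1$. Likewise, $d\Gamma(h)+Z^++Z^-$ is bounded below, although $h^{-1/2}Z\notin S_2$. None of the sufficient conditions listed in §1.2 covers this example.
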